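\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tS}{\widetilde{\mathbf{S}}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\title{Simpson compactification of rational curves via adjoint curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rational curves of degree $d$ in a homogeneous variety have a compactification $\bM$ by stable maps and a compactification $\bS$ by stable sheaves. For $d=3$ these are known to be related by weighted blow-ups and blow-downs with smooth centers. We construct, for every $d$, such a sequence from $\bM$ to a resolution $\tS$ of $\bS$. For $d=4$ and $5$ the construction is explicit, and the resolution is small and semismall respectively. This range is optimal: for curves in $\PP^r$ with $r\ge d\ge6$, no resolution isomorphic to $\bM$ in codimension one is semismall. As an application, we calculate the intersection Betti numbers of $\bS$ for quartics in $\PP^r$.
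\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^r$ be a rational homogeneous variety over $\CC$, and let $\beta$ be the class of an irreducible rational curve of degree $d\ge3$. The stack $\bM=\overline{\mathcal M}_{0,0}(X,\beta)$ of stable maps is smooth and irreducible \cite{KP}. If $f:\PP^1\to X$ is birational onto its image, then $f_*\cO_{\PP^1}$ is a stable sheaf. The reduced closure of these sheaves in Simpson's moduli space is the \emph{Simpson compactification} $\bS$. We consider three questions.
\begin{enumerate}
\item Can one pass from $\bM$ to $\bS$ by blow-ups and -downs with smooth centers?
\item If $\bS$ is too singular for this, how close to $\bS$ can one get?
\item What does the comparison say about the cohomology of $\bS$?
\end{enumerate}
For cubics the first question was answered by Chung and Kiem when $X=\PP^r$, and by Chung, Hong and Kiem for homogeneous varieties.

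\begin{theo}\cite{CK,CHK}\label{old}
For smooth rational cubics, three weighted blow-ups of $\bM$ and then three weighted blow-downs lead to $\bS$.
\end{theo}

For $X=\PP^3$ this factors the flip found by Chen \cite{Chen}. In higher degree, Chen and Coskun \cite{CC} showed that $\bM\dashrightarrow\bS$ is regular away from multiple covers. For quartics, Martin-Deschamps and Piene \cite{MP} studied the arithmetically Cohen--Macaulay curves in $\PP^4$, and Massarenti \cite{Ma} proved that the Kontsevich space for $\PP^r$ is a Mori dream space. Chung \cite{Ch} calculated the virtual Poincar\'e polynomial of $\bS$ for plane quartics and asked for a resolution of this space.

Theorem \ref{old} cannot hold as it stands for $d\ge4$, because $\bS$ acquires singularities that are not quotient singularities. So we must first find the right resolution.

In \S2, we show that every sheaf in $\bS$ is an algebra, and we deduce that $\bS$ is a GIT quotient. In \S3, we resolve it by remembering the \emph{adjoint curve}, the image of $C$ in $\PP^{d-2}$ under $\omega_C\otimes f^*\cO(1)$. This requires a compactification $B$ of the space of rational normal curves of degree $d-2$, which does not depend on $X$. In \S4, we compare the resolution with $\bM$, and in \S5 we bound its fibers. Recall that a resolution is \emph{semismall} if the locus of $k$-dimensional fibers has codimension at least $2k$, and \emph{small} if the inequality is strict for $k>0$.

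\begin{theo}\label{main}
For all $X$ and $\beta$ as above, there are a smooth projective variety $\tS$, a birational morphism $\tS\to\bS$, and a chain
\[
\bM=\bM_0\longleftarrow\bM_0'\longrightarrow\bM_1\longleftarrow\cdots\longleftarrow\bM_{n-1}'\longrightarrow\bM_n=\tS
\]
of smooth proper Deligne--Mumford stacks with projective coarse spaces, with the following properties.
\begin{enumerate}
\item Every arrow is a weighted blow-up along a smooth center. The two centers at each step are weighted projective bundles over the same base. The stable maps with $f_*\cO_C$ stable are left untouched.
\item For $d=3$, we have $\tS=\bS$.
\item For $d=4$, the space $B$ is the $\PP^5$ of conics, and $\tS\to\bS$ is small.
\item For $d=5$, the space $B$ is the variety of nets of quadrics defining twisted cubics, and $\tS\to\bS$ is semismall.
\end{enumerate}
For $d=4,5$, the chain comes from a variation of GIT quotients with at most three, respectively six, walls, after two Kirwan blow-ups. The loci involved are listed in Proposition \ref{walls}.
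\end{theo}

The existence of some chain to some resolution follows from weak factorization \cite{BR}. The point of Theorem \ref{main} is the construction, which identifies the centers and the fibers. For $d\ge6$ we obtain $B$ from resolution of singularities, and we do not list the centers. We also prove in \S5 that parts (2)--(4) cannot be continued.

\begin{theo}\label{sharp}
Let $X=\PP^r$ with $r\ge d\ge3$. Then $\bS$ has only quotient singularities if and only if $d=3$. Among the projective resolutions of $\bS$ that are isomorphic to $\bM$ in codimension one, there is a small one if and only if $d\le4$, and a semismall one if and only if $d\le5$.
\end{theo}

In \S6, we calculate the intersection Betti numbers of $\bS$ for quartics in $\PP^r$, for all $r\ge2$. For $r=3$ the even ones are
\[
1,3,9,22,46,81,120,152,164,152,120,81,46,22,9,3,1 .
\]
For quintics we reduce them to a sum over the centers, which we do not evaluate.

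Several ideas come from elsewhere. Finite maps from singular curves were used as compactifications in \cite{AK,Ho}, and reduced curves of genus zero were parameterized by structure constants in \cite{Po}. That destabilizing quotients have no cohomology was observed in \cite{Ch}. Our resolution is modeled on the rings attached to binary forms \cite{Wo} and on the structure theory of covers of degree four and five \cite{CE,Bh}. The Grassmannian $Gr(2,6)$ appears for algebras of length four in \cite{Katz}. The passage from GIT to weighted blow-ups follows \cite{Th,HK}.

\section{Compactifications by curves of genus zero}

\subsection{Finite maps}
A \emph{curve of genus zero} will be a projective Cohen--Macaulay curve $C$, possibly nonreduced, with $h^0(\cO_C)=1$ and $h^1(\cO_C)=0$. Consider the stack of pairs $(C,L)$ with $L$ ample and globally generated of degree $d$. Let $\cU$ be the reduced closure in it of the locus $C\cong\PP^1$. In the stack of finite maps $f:C\to X$, let $\cA$ be the reduced closure of the maps $\PP^1\to X$ of class $\beta$.

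Since $T_X$ is globally generated, $H^1(f^*T_X)=0$. Also, line bundles on $C$ deform uniquely. Hence the morphism $f\mapsto(C,f^*\cO(1))$ between the ambient stacks is smooth, and so is $\cA\to\cU$.

Fix a vector space $V$ of dimension $d-1$, and put $G=GL(V)$. Let $Z\to\cA$ be the $G$-torsor of isomorphisms $H^1(C,L^{-1})\cong V$. We write $Y$ for the space $Z$ of degree $d$ maps to $\PP^1$. Its dimension is $(2d-2)+(d-1)^2=d^2-1$.

For a point $f:C\to\PP^1$ of $Y$, the kernel of the trace on $A=f_*\cO_C$ has no cohomology. Thus
\[
A=\cO\oplus V\otimes\cO(-1).
\]
The component $\Sym^2V\otimes\cO(-2)\to V\otimes\cO(-1)$ of the product is a pair $(\mu_0,\mu_1)$ in
\[
W=\{\mu\in\Sym^2V^*\otimes V : \operatorname{tr}\mu(v,\cdot)=0\text{ for all }v\}.
\]
Taking the trace of $vv'$ shows that the other component is $\frac1{d-2}\operatorname{tr}(\mu(v,\cdot)\mu(v',\cdot))$. Associativity is a closed condition, so $Y$ is a closed cone in $W^2$.

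Let $Z_\Lambda\subset Z$ be the open set of maps that miss the linear space $\Lambda=\{z_0=z_1=0\}$. Such a map consists of a finite map to $\PP^1$ and sections $z_2,\dots,z_r$ in $H^0(A(1))=\CC^2\oplus V$. So we have a closed embedding
\begin{equation}\label{chart}
Z_\Lambda\subset Y\times(\CC^2\oplus V)^{r-1},
\end{equation}
which is an equality for $X=\PP^r$. Let $v_j\in V$ be the second component of $z_j$.

The affine sets $Z_\Lambda$ cover $Z$ as $\Lambda$ varies. Each is the nonvanishing locus of a linear function of the Chow form. Hence $Z$ has a good quotient $N=Z\git G$, affine over an open set of the projective space of Chow forms. A stable map $f$ defines a finite map from the reduced curve $\operatorname{Spec}f_*\cO_C$ of genus zero. This works in families since $R^1f_*\cO_C=0$. The resulting map $\bM\to\cA\to N$ is dominant, so $N$ is projective.

\subsection{Stability}
We use the same letters for a basis $x_i$ of $V^*$ and for the corresponding characters of the diagonal torus. The dual basis is $e_i$. A diagonal one-parameter subgroup $\rho=(\rho_i)$ multiplies $x_i$ by $t^{\rho_i}$, and we put $|\rho|=\sum\rho_i$. Filter $A$ by giving $1$ degree $0$ and $e_i$ degree $\rho_i$. A point of $Z_\Lambda$ has a limit under $\rho$ as $t\to0$ exactly when the filtration $A_{\le k}$ is multiplicative and all $z_j$ lie in $A_{\le0}(1)$.

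Let $Z^+$ (resp. $Z^-$) be the set of points such that $|\rho|>0$ (resp. $|\rho|<0$) for every nontrivial $\rho$ with a limit. By \cite{King}, these are the stable loci for the two characters $\det^{\pm1}$. Reduced curves lie in $Z^+$, because $A_{\le-1}$ consists of nilpotents.

\begin{prop}\label{simpson}
The set $Z^-$ is the locus where $f_*\cO_C$ is stable, and it is the whole semistable locus for its character. The group $G$ acts freely on it, and $Z^-/G\cong\bS$.
\end{prop}
\begin{proof}
Let $F'$ be a stable sheaf with $h^0(F')=1$ and $h^1(F')=0$. Then
\begin{equation}\label{vanish}
H^0(K)=0\quad\Longrightarrow\quad\Hom(F',K)=0 .
\end{equation}
Indeed, the image of a homomorphism has no cohomology, whereas every nonzero quotient of $F'$ has $\chi>0$.

Suppose $F=f_*\cO_C$ is stable and $\rho$ has a limit. The subalgebra $A_{\le0}$ contains the coordinates, so it is a subsheaf of $F$ with $\chi=1$. It therefore equals $F$, and all $\rho_i\le0$.

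Suppose $F$ is not stable, and let $F'$ be the first term of its Harder--Narasimhan filtration. Since $\chi(F')>0$, we have $h^0(F')=1$ and $h^1(F')=0$. So $F'$ is stable, it contains $1$, and $F/F'$ has no cohomology. Apply \eqref{vanish} first to $F/F'$ and then to $\mathcal Hom(F',F/F')$. We find that $F'$ is a subalgebra. On $\PP^1$ it has the form $\cO\oplus V'\otimes\cO(-1)$. Giving degree $0$ to $V'$ and degree $1$ to a complement defines a subgroup $\rho$ with a limit and with $|\rho|>0$. This proves the first sentence. In particular $Z^-/G$ is projective.

The action is free because a stable sheaf is simple. It remains to see that the proper map from $Z^-/G$ to Simpson's space is injective on points and on tangent vectors. The unit of $F$ is unique up to scalar. Two products with the same unit differ by a homomorphism from $F$ to
\[
K=\ker(\mathcal End(F)\to F,\ \varphi\mapsto\varphi(1)).
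\]
As $F$ is simple, $H^0(K)=0$, and the products agree by \eqref{vanish}. The same argument applies to two products on a first order deformation of $F$.
\end{proof}

\section{Adjoint curves}

\subsection{A bundle of multiplication tensors}
Let $f:C\to X$ be a stable map, and let $p_1+\dots+p_d$ be a general hyperplane section. Then $\omega_C\otimes L=\omega_C(\sum p_i)$ maps $C$ to the space $\PP V$ of lines in $V=H^1(L^{-1})$. By Kapranov \cite{Kap}, the image is the stabilization of $(C,p_i)$, embedded with degree $d-2$, and the $p_i$ are in linearly general position. We call the image the \emph{adjoint curve}.

Let $B^\circ$ be the open subset of the Hilbert scheme of $\PP V$ formed by the connected nodal curves of degree $d-2$ and arithmetic genus zero that contain $d$ smooth points in linearly general position. It is smooth. The rational normal curves form a dense affine orbit $R=PGL(V)/PGL(2)$ in it.

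Call a tensor \emph{trivial} if it has the form $\ell(v)v'+\ell(v')v$ with $\ell\in V^*$. We identify $W$ with the space of symmetric tensors modulo trivial ones. Put $S=\Sym^2V^*$ and define
\[
\Phi:W\to\textstyle\bigwedge^2S\otimes\bigwedge^3V,\qquad\Phi(\mu)(v,v')=v\wedge v'\wedge\mu(v,v').
\]
For a subspace $I\subset S$, let $W_I$ be the kernel of the induced map to $\bigwedge^2(S/I)\otimes\bigwedge^3V$. We denote a curve in $B^\circ$ by the space $I$ of quadrics containing it. Then $\mu\in W_I$ means that $\mu(v,v')\in\la v,v'\ra$ for any two distinct points of the curve.

\begin{lemm}\label{rank}
If $(\mu_0,\mu_1)\in Y$ is a smooth curve with adjoint curve $I$, then $\mu_0,\mu_1\in W_I$. Moreover, $\dim W_I=d+1$ for every $I\in B^\circ$.
\end{lemm}
\begin{proof}
Let $D$ be a general fiber of $C=\PP^1\to\PP^1$, so that $V=H^0(\cO_D)/\CC$. By the residue theorem, the adjoint map sends $a\notin D$ to the function $u_a=1/(t-a)$ on $D$. Since $u_au_b=(u_a-u_b)/(a-b)$, the product of $\cO_D$ lies in $W_I$. This product is a general member of the pencil spanned by $\mu_0,\mu_1$, which proves the first claim.

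For $I\in R$ it follows that $d^2-1\le(d-1)^2-4+2\dim W_I$. So $\dim W_I\ge d+1$, and this holds on $B^\circ$ by semicontinuity.

For the reverse inequality, lift the $d$ points to vectors with $\sum p_i=0$. If a tensor $\mu$ represents an element of $W_I$, then $\mu(p_i,p_j)=a_{ij}p_i+a_{ji}p_j$ for $i\ne j$, and $\mu(p_i,p_i)$ lies in the affine tangent plane at $p_i$. Impose the $d$ linear conditions $\mu(p_i,p_i)\in\CC p_i$. The relation $\sum_j\mu(p_i,p_j)=0$ then shows that $a_{ji}$ depends only on $i$, and it determines $\mu(p_i,p_i)$. So our tensors form a space of dimension at most $2d$, of which the trivial ones account for $d-1$.
\end{proof}

Thus the $W_I$ form a subbundle of $W\otimes\cO_{B^\circ}$. Choose a smooth projective $PGL(V)$-equivariant compactification $B$ of $B^\circ$ over which it extends to a subbundle
\[
E\subset W\otimes\cO_B .
\]
One exists by equivariant resolution of the graph of $B^\circ\to Gr(d+1,W)$. For $d=3$, it is a point. For $d=4,5$, we make the following choices.

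\subsection{Conics and nets of quadrics}
If $\dim V\ge3$ and $\Phi(\mu)=0$, then $\mu(v,v)\in\CC v$ for all $v$, so $\mu$ is trivial. For $d=4$, a dimension count now gives $W\cong\bigwedge^2S\otimes\bigwedge^3V$. Hence $W_Q=Q\wedge S$ has dimension $5$ for every conic $Q$, and we take $B=\PP^5$.

For $d=5$, let $B$ be the closure of $R$ in $Gr(3,S)$. By \cite{EPS}, it is a smooth $12$-fold containing $B^\circ$, and it parameterizes the nets spanned by the minors of $3\times2$ matrices of linear forms. It has nine orbits \cite{EPS,Har}, represented by
\[
\begin{array}{lll}
I_1=(xz-y^2,xw-yz,yw-z^2),&I_2=(xy,yz,x^2-zw),&I_3=(xy,xz,yw),\\
I_4=(x^2,xy,yz-xw),&I_5=(xy,xz,yz),&I_6=(x^2,xy,yz),\\
I_7=(x^2,xy,y^2-xz),&I_8=(x^2,xy,y^2),&I_9=(x^2,xy,xz).
\end{array}
\]
The orbit of $I_9$ is closed of dimension $5$. All others specialize to $I_8$. Only the orbit of $I_2$ is a divisor.

We write a tensor as four bilinear forms $\mu_x,\dots,\mu_w$. A prime denotes evaluation at $v'$, and $[ab]=ab'-a'b$.

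\begin{lemm}\label{nets}
For $d=5$, the bundle $E$ extends over $B$. Its fiber at $I_8$ is $\Sym^2\la x,y\ra\otimes\la e_z,e_w\ra$. Its fiber at $I_9$ consists of the tensors
\begin{equation}\label{nine}
\mu=(\psi(e_w)xx',\ n_1xx',\ n_2xx',\ x\psi'+x'\psi),\qquad\psi\in V^*,\ n_1,n_2\in\CC.
\end{equation}
\end{lemm}
\begin{proof}
Let $\Gamma\subset B\times Gr(6,W)$ be the closure of the graph. We show that its fibers over $I_8$ and $I_9$ are the stated points. Then $\Gamma\to B$ is finite by equivariance, and it is an isomorphism by Zariski's main theorem.

Let $(I,E')\in\Gamma$, so that $E'\subset W_I$. Over $R$, the dimension count in Lemma \ref{rank} shows that a general element of $W_I$ comes from an associative algebra. Hence every $\mu\in E'$ satisfies
\begin{equation}\label{assoc}
u\wedge p\wedge\big(\mu(\mu(u,u),p)-\mu(u,\mu(u,p))\big)=0\qquad(u,p\in V).
\end{equation}

Let $I=I_8$. The equations of $W_I$ include
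\[
\mu_x[zw]=\mu_z[xw]-\mu_w[xz],\qquad\mu_y[zw]=\mu_z[yw]-\mu_w[yz],
\]
modulo $(x,y)^2$ and $(x',y')^2$. So $\mu_z,\mu_w$ determine $\mu$, and we may assume that they are homogeneous of degree $k$ in $x,y,x',y'$. For $k=2$ we get the stated space.

For $k=1$, let $a',b'$ be the coefficients of $y$ in $\mu_z,\mu_w$. The coefficient of $yx'$ in the first equation gives $a'w-b'z\in\CC[zw]$. So $(a,b)$ is a multiple of $(z,w)$. The same holds for the coefficients of $x$, and $\mu$ is trivial.

For $k=0$, the coefficient of $x$ gives $\mu_zw'-\mu_wz'=\ell'[zw]$ with $\ell$ linear. After subtracting a trivial tensor, $\ell=0$. By symmetry we also have $\mu_zw=\mu_wz$, so $\mu=0$.

Let $I=I_9$. Its zero scheme contains the plane $\Pi=\{x=0\}$. After subtracting a trivial tensor, $\mu$ vanishes on $\Pi\times\Pi$. Evaluating $\Phi(\mu)$ at $v=e_w+\epsilon e_x$ and $p\in\Pi$ gives $\mu(e_x,p)\in\la p,e_w\ra$. Subtracting another trivial tensor, we get $\mu(e_x,p)=\psi(p)e_w$. Put $\nu=\mu_x(e_x,e_x)$. Then \eqref{assoc} with $u=e_x$ reads $(\nu-\psi(e_w))\psi|_\Pi=0$. The tensors with $\psi|_\Pi=0$ form a space of dimension only $4$. So $E'$ is the space \eqref{nine}.
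\end{proof}

\subsection{The resolution}
The vector bundle $H^1(C,L^{-1})$ on $\cU$ has an associated $B$-bundle. Let $\widetilde\cU$ be the closure in it of the graph of the adjoint map on smooth curves. Let $\tY\subset Y\times B$ and $\tZ\subset Z\times B$ be its pullbacks. They are again closures of graphs, since $Y$ and $Z$ are smooth over $\cU$.

By Lemma \ref{rank}, $\tY$ lies in the total space of $E\oplus E$, which has dimension $d^2-1$. Therefore
\begin{equation}\label{EE}
\tY=E\oplus E .
\end{equation}
As $Y\to\cU$ is smooth and surjective, $\widetilde\cU$ is smooth, and so is $\tZ$. Let $\tZ^\pm$ be the inverse images of $Z^\pm$. By Proposition \ref{simpson},
\[
\tS:=\tZ^-/G
\]
is a smooth projective variety with a birational morphism to $\bS$. For $d=3$ it equals $\bS$.

\begin{prop}\label{kont}
We have $\bM\cong[\tZ^+/G]$. The set $Z^+$ is the locus of reduced curves, and it is the whole semistable locus for its character.
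\end{prop}
\begin{proof}
Sending a stable map to $\bar C=\operatorname{Spec}f_*\cO_C$ together with its adjoint curve defines a birational morphism $\bM\to[\tZ^+/G]$. The target is smooth and separated.

A stable map is determined by $\bar C\to X$ and the contracted subcurves, which are stable pointed curves of genus zero. These have no automorphisms, so the morphism is representable. Fix a general hyperplane section $\sum p_i$ of $\bar C$. The images of the $p_i$ in $\PP V$ depend only on $\bar C$. So the adjoint curve determines the stabilization of $(C,p_i)$, and hence the contracted subcurves. Thus the morphism is injective. It is also proper, so it is an isomorphism by Zariski's main theorem.

Since $\bM$ is proper, $Z^+$ surjects onto the GIT quotient for its character. Hence there are no other semistable points.
\end{proof}

\section{From Kontsevich to Simpson}

\subsection{Blow-ups and blow-downs}
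Fix an ample $G$-linearized line bundle on $B$, and twist it by rational powers of the determinant. This gives a notion of $s$-semistability on $\tZ$, relative to $N$, for $s\in\mathbb Q$. Since $\tZ\to Z$ is projective, Propositions \ref{simpson} and \ref{kont} show that the semistable locus is $\tZ^+$ for $s\gg0$ and $\tZ^-$ for $s\ll0$.

Put $G'=SL(V)$. We apply Kirwan's partial desingularization \cite{K2,ER} to the $G'$-semistable part of $\tZ$. It repeatedly blows up the smooth locus of points with stabilizer of maximal dimension, and deletes the unstable points. It does not change the stable locus. It ends with a smooth variety $\widehat Z$ of $G'$-stable points such that $K=\widehat Z/G'$ is projective over $Z\git G'$.

The procedure is $G$-equivariant, so $\CC^*=G/G'$ acts on $K$. Vary the linearization for this action. The inverse images in $\widehat Z$ of the semistable loci in the successive chambers, divided by $G$, are smooth proper Deligne--Mumford stacks $\bM_0,\dots,\bM_n$ with projective coarse spaces. The points of $Z^\pm$ are $G'$-stable in $Z$. Hence the extreme chambers give $\bM_0=\bM$ and $\bM_n=\tS$. A point of $Z^+\cap Z^-$ has no limit under a nontrivial $\rho$, so the points above it are stable throughout.

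Consider a closed, strictly semistable orbit at a wall, with stabilizer $H\subset G$. As $H\cap G'$ is finite, the identity component of $H$ is a central $\CC^*$. Let $\lambda$ be its generator with $|\lambda|>0$, and decompose a Luna slice as $T^0\oplus T^+\oplus T^-$ by the sign of the weights of $\lambda$. Both $T^\pm$ are nonzero, since a general point is stable on both sides. The two adjacent quotients are \'etale locally
\[
[T^0\times(T^+-0)\times T^-/H]\quad\text{and}\quad[T^0\times T^+\times(T^--0)/H].
\]
Their weighted blow-ups along the zero sections of $T^-$ and $T^+$, with the weights of $\lambda$, are both equal to
\[
[T^0\times(T^+-0)\times(T^--0)\times\CC\,/\,H\times\CC^*].
\]
Here $c\in\CC^*$ sends $(u^+,u^-,t)$ to $(u^+,\lambda(c)u^-,ct)$, and the two blow-down maps are $(u^+,\lambda(t)^{-1}u^-)$ and $(\lambda(t)u^+,u^-)$. The filtrations defining these blow-ups are the filtrations of functions by $\lambda$-weight. They do not depend on the slice, so the local models glue, as in \cite{Th,HK}. The centers are the bundles $\PP(T^+)$ and $\PP(T^-)$ over the $\CC^*$-fixed locus at this wall. This proves parts (1) and (2) of Theorem \ref{main}.

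\subsection{The walls for quartics and quintics}
Let $d=4$ or $5$, and use the Pl\"ucker bundle on $B$. For a monomial space $J$, let $\delta(J)$ be the sum of the exponent vectors of its monomials. We normalize $s$ by the following form of the Hilbert--Mumford criterion. A point $(I,\mu_i,v_j)$ is $s$-semistable if and only if, whenever it has a limit under $\rho$, the weight of $\rho$ on the determinant of $\lim\rho(t)I$ is at most $s|\rho|$.

\begin{prop}\label{walls}
Let $(I,\mu_i,v_j)$ have closed orbit in the $s$-semistable locus, and let $\lambda\neq0$ fix it. Up to a change of basis and a scaling of $\lambda$, the triple $(s,I,\lambda)$ is in the following table. In the rows marked $*$, all $\mu_i$ and $v_j$ vanish and $\lambda$ is any subgroup fixing $I$.
\[
\begin{array}{c|c|c|c|l}
d&s&I&\lambda&\text{cycle}\\\hline
4&1&xy&(1,0,0)&2L+C_2\\
&1&xy&(a,b,0)&2L+2L'\\
&2/3&xy-z^2&(0,2,1)&3L+L'\\
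&2/3&xy-z^2&*&4L\\
&0<s<1&xy-z^2&(1,-1,0)&2L+2L'\\
&0&xy&(0,0,1)&2L+L'+L''\\
&0&x^2&(0,a,b)&2C_2\\\hline
5&2&I_2&(0,1,0,0)&2L+C_3\\
&2&I_3&(a,b,0,0)&2L+2L'+L''\\
&5/3&I_2&(1,0,2,0)&3L+C_2\\
&3/2&I_1&(0,1,2,3)&4L+L'\\
&3/2&I_1&(-1,0,1,2)&3L+2L'\\
&3/2&I_1&*&5L\\
&1&I_3&(0,0,0,1)&2L+L'+C_2\\
&1&I_3&(0,0,a,b)&3L+L'+L''\\
&1/2&I_4&(0,0,1,1)&2C_2+L\\
&0&I_5,\dots,I_9&(0,0,0,1)&2L+L'+L''+L'''\\
&0&I_8&(0,0,a,b)&5L
\end{array}
\]
\end{prop}

The last column is for orientation only. It shows the cycle of a general member for general $a,b$, where the $L$'s are lines and $C_k$ has degree $k$.

\begin{proof}
Take $\lambda$ diagonal and $I$ one of our representatives. Call a weight of $E$ \emph{mixed} if it is not a single coordinate. A mixed weight space of $W$ is spanned by a tensor $(ab'+a'b)e_c$ with $c\ne a,b$. The components of its image under $\Phi$ are $am\wedge bn-an\wedge bm$, for coordinates $m,n\ne c$. With Lemma \ref{nets}, this gives
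\[
\begin{array}{c|c|l}
J&\delta(J)&\text{mixed weights of }E_J\\\hline
xy&(1,1,0)&2x-z,\ 2y-z\\
x^2&(2,0,0)&2x-y,\ 2x-z,\ x+y-z,\ x+z-y\\
I_3&(2,2,1,1)&2x-w,\ 2y-z\\
I_5&(2,2,2,0)&2x-w,\ 2y-w,\ 2z-w\\
I_6&(3,2,1,0)&2x-z,\ 2x-w,\ 2y-w,\ x+z-w\\
I_8&(3,3,0,0)&\{2x,x+y,2y\}-\{z,w\}\\
I_9&(4,1,1,0)&2x-y,\ 2x-z,\ 2x-w,\ x+y-w,\ x+z-w.
\end{array}
\]
We write a diagonal $\rho$ as a combination of coordinates, so that $\rho=x-w$ means $(1,0,0,-1)$. Only weights killed by $\lambda$ occur in the $\mu_i$ and $v_j$.

Our test is as follows. Let $\rho$ be supported in the support of $\lambda$, and let $J$ be a monomial degeneration of $I$ minimizing $\la\rho,\delta(J)\ra$. Suppose $\rho$ is nonnegative on the mixed weights of $E_J$ killed by $\lambda$. Then the point has a limit under $\rho$, so
\begin{equation}\label{test}
\la\rho,\delta(J)\ra\le s|\rho|.
\end{equation}
If equality holds, the limit lies in the same orbit, because the orbit is closed. We say that $\rho$ \emph{excludes} a case if it contradicts this. Once $\lambda$ is known, the value of $s$ follows from \eqref{test} applied to $\pm\lambda$, or to $\pm$ the sum of the coordinates in its support. The row $0<s<1$ is the only exception.

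\emph{Smooth curves.} The stabilizer of $I$ is the image of $GL(2)$. Under scalars, $E_I$ and $V$ have opposite weights. Assume that the $\mu_i,v_j$ are not all zero. If $|\lambda|\ne0$, then $s=2/3$ or $3/2$, and a closed orbit needs both a nonzero $\mu_i$ and a nonzero $v_j$. So $\lambda$ has a zero entry, which gives the listed subgroups. If $|\lambda|=0$, then $d=4$, since for $d=5$ the element $-1\in SL(2)$ acts by $-1$ on $V$ and $W$. So $\lambda=(1,-1,0)$, and $\rho=\pm(x+y)$ gives $0<s<1$.

\emph{The conic $xy$ and the net $I_3$.} The subgroups $x-z$, $y-z$, $x-w$, $y-w$ show that the support of $\lambda$ is contained in $\{x,y\}$ or disjoint from it.

\emph{The conic $x^2$.} The subgroup $-y-z$ is nonnegative on all weights of $E_I$ and $V$, so $s\le0$. Now $\rho=x$ excludes $\lambda_x\ne0$.

\emph{The nets $I_5,\dots,I_9$.} They specialize to $I_8$ or $I_9$ under $GL\la x,y,z\ra$. So $-w$ is nonnegative on all weights of $E_I$ and $V$, and $s\le0$. Then $\rho=x$ gives $\lambda_x=0$, and $\rho=y$ gives $\lambda_y=0$. For $I_5,I_6,I_9$, the subgroup $\rho=z$ gives $\lambda_z=0$. For $I_7$ we have $\lambda_z=2\lambda_y-\lambda_x=0$.

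\emph{The net $I_4$.} Here $\lambda_x+\lambda_w=\lambda_y+\lambda_z$. The monomial degenerations are $I_6$ and $(x^2,xy,xw)$. If $\lambda_x\ne0$, then $x-z$ and $x-w$ force $\lambda_z=\lambda_w=0$, and $x-y$ excludes what remains. If $\lambda_x=0$ and $\lambda_y\ne0$, then $\lambda_z\ne\lambda_w$, and $y-z$ or $y-w$ excludes the case. So $\lambda=(0,0,1,1)$.

\emph{The net $I_2$.} Here $2\lambda_x=\lambda_z+\lambda_w$. The monomial degenerations are $I_6$ and $(xy,yz,zw)$. The latter has $\delta=(1,2,2,1)$ and mixed weights $2z-x$ and $2y-w$. The subgroup $y-w$ gives $\lambda_y\lambda_w=0$. The case $\lambda_w\ne0$ is then excluded by $z-w$ if $\lambda_z\ne0$, and by $x-w$ if $\lambda_z=0$. So $\lambda=(a,b,2a,0)$, and $3y-x-2z$ excludes $ab\ne0$.
\end{proof}

The semistable locus changes only at values of $s$ for which some $|\lambda|\ne0$ occurs. So the walls are among $1,\frac23,0$ for $d=4$, and among $2,\frac53,\frac32,1,\frac12,0$ for $d=5$.

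The table also shows that the $G'$-stabilizers of closed orbits have rank at most one. Hence $\widehat Z$ is obtained by two blow-ups.
\begin{enumerate}
\item The first center consists of the rows $*$, and of the orbits of the semistable points with $I=(x^2)$ or $I_8$ that are fixed by $SL(2)$ acting on the last two coordinates.
\item The second center is the locus fixed by a conjugate of $(1,-1,0)$, respectively $(1,-1,0,0)$.
\end{enumerate}
The $\CC^*$-fixed components of $K$ come from the proper transforms of the loci in the table with $|\lambda|\neq0$, and from the projectivized $\lambda$-eigenbundles of the normal bundles of these two centers.

\section{The fibers of the resolution}

Both $\tS\to\bS$ and $\tY\to Y$ are smooth base changes of $\widetilde\cU\to\cU$. So it is enough to study $E\oplus E\to Y$. Its fiber over $0$ is $B$.

\subsection{Quartics and quintics}
Let $d=4$. Then $Y$ consists of the pairs $(Q\wedge g_0,Q\wedge g_1)$ in $\bigwedge^2\CC^6$. An independent pair determines $Q$ up to scalar. The nonzero dependent pairs form a locus of dimension $10$, with fibers $\PP^1$. The fiber over $0$ is $\PP^5$. Since $\dim Y=15$, the resolution is small.

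\begin{prop}\label{semismall}
For $d=5$, the map $\tY\to Y$ is small over $Y-0$. The fiber over $0$ has dimension $12=\frac12\dim Y$.
\end{prop}
\begin{proof}
Let $\Xi$ be the set of $(I,\mu_0,\mu_1,\xi)$ such that $(\mu_0,\mu_1)\ne0$ and $\xi\in T_IB\subset\Hom(I,S/I)$ is a nonzero tangent vector to the fiber. A subvariety of $Y-0$ of dimension $m$ with fibers of dimension $k>0$ gives $\dim\Xi\ge m+2k$. So we need $\dim\Xi\le23$.

The fibers $\Xi_I$ are stable under scaling $\xi$ and $(\mu_0,\mu_1)$ separately, so their dimension is upper semicontinuous. By the description of the orbits, it suffices to prove $\dim\Xi_{I_9}\le18$ and $\dim\Xi_{I_8}\le11$. If a component of $\Phi(\mu_i)$ is $\sum Q_k\wedge A_k$ with $Q_k\in I$, then tangency to the fiber implies
\[
\textstyle\sum\xi(Q_k)\wedge A_k=0\quad\text{in }\bigwedge^2(S/I).
\]

Let $I=I_9$. Varying the matrix with rows $(x,0),(0,x),(y,z)$ shows that $\xi$ is determined by $\xi(xy)$ and $\xi(xz)$. For $\mu$ as in \eqref{nine}, one component of $\Phi(\mu)$ is
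\[
xy\wedge(\psi z-n_2xw)-xz\wedge(\psi y-n_1xw).
\]
If $\psi\notin\CC x$ for one of the $\mu_i$, the two second factors are independent modulo $I$. Cartan's lemma leaves three parameters for $\xi$, for a total of at most $15$. Otherwise $(\mu_0,\mu_1)$ has six parameters, for a total of at most $18$.

Let $I=I_8$. Put $U=\la x,y\ra$ and $P=U\otimes\la z,w\ra\subset S/I$. Varying the matrix with rows $(x,0),(y,x),(0,y)$ gives $T_IB=\Hom(\Sym^2U,P)$. We identify $\mu=g_1e_z+g_2e_w$ with the map
\[
a=g_2\otimes z-g_1\otimes w:U^*\to P .
\]
The condition on $\xi$ becomes
\begin{equation}\label{cartan}
\xi(\ell x)\wedge a(e_x)+\xi(\ell y)\wedge a(e_y)=0\qquad(\ell\in U).
\end{equation}
If $a$ has rank one, then $a\in\ell^2\otimes\la z,w\ra$ for some $\ell$, and the solutions $\xi$ form a space of dimension $6$. If $a$ has rank two, Cartan's lemma gives $\xi=a\circ c$, where $c\in\Sym^3U^*$ is viewed as a map $\Sym^2U\to U^*$. This space has dimension $4$.

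We now count the triples $(a_0,a_1,\xi)$. If all members of the pencil have rank at most one, they share the same $\ell$, and we get at most $5+6$ parameters. Otherwise we may assume that $a_0$ has rank two. There are three cases.
\begin{enumerate}
\item If $a_1\in\CC a_0$, we get $7+4$ parameters.
\item If $\xi$ has rank one, then $c$ is a cube, so $\xi=v^2\otimes p$ with $v\in U^*$ and $p\in P$. This gives five parameters. Condition \eqref{cartan} says $a(v)\in\CC p$, which leaves three parameters for each $a_i$.
\item Suppose $\xi$ has rank two and $a_1\notin\CC a_0$. A general member of the pencil has the same image as $\xi$, so $a_1=a_0h$ with $h$ not scalar. The matrices $g_1h$ and $g_2h$ must be symmetric. Thus $(a_0,a_1)$ has at most $6+2$ parameters if $g_1,g_2$ are independent, and $4+3$ otherwise. The solution $c=v^3$ for $a_0$ is a solution for $a_1$ only if $v$ is an eigenvector of $h$. So $\xi$ has at most three parameters.
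\end{enumerate}
In every case the total is at most $11$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Higher degrees}
\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\bM^\circ$ be the common open part of $\bM$ and $\tS$ defined by $Z^+\cap Z^-$. Its complement in $\bM$ has codimension at least two. Indeed, a general point of each boundary divisor is an embedding, and multiple covers by $\PP^1$ have codimension at least two.

If the curve $(\mu_0,\mu_1)$ is nonreduced, then the discriminant vanishes at both $\mu_0$ and $\mu_1$. The discriminant is not identically zero on $E_I$ when $I$ is the adjoint curve of a stable map. So the nonreduced curves have codimension at least two in $E_I\oplus E_I$ for such $I$. For $d\le5$ these $I$ fill $B$ outside codimension two. Hence $\tS$ is isomorphic to $\bM$ in codimension one, and the existence statements follow from Theorem \ref{main}.

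Now let $d\ge4$. Given $d=d_1+\dots+d_4$, let $y\in Y$ be a union of four smooth rational curves of degrees $d_i$, meeting at one point like coordinate axes. For $d=4$, this is a general point of the form $(\mu_0,0)$. The lines in $Gr(2,6)$ through a given point form a $\PP^1\times\PP^3$. So, up to a smooth factor, $Y$ at $y$ is the cone over the Segre variety $\PP^1\times\PP^3$. The same holds for all $d$, because the deformations of a reduced curve map smoothly to those of its singularity. This cone has dimension $5$ and class group $\mathbb Z$. It has two small projective resolutions, with fibers $\PP^1$ and $\PP^3$.

Since $r\ge d$, we may require $v_2,\dots,v_d$ in \eqref{chart} to be a basis of $V$. This gives an open set $Y\times\CC^m\subset\bS$. In particular, $\bS$ has singularities that are not quotient singularities.

Let $T\to\bS$ be a semismall projective resolution that is isomorphic to $\bM$ in codimension one. Let $Y^+\subset\tY$ be the locus of reduced curves, which is a $G$-torsor over $\overline{\mathcal M}_{0,0}(\PP^1,d)$. For $2\le i\le d/2$, let $\Delta_i\subset Y^+$ be the boundary divisor of degrees $(i,d-i)$. The complement of these divisors is an open subset of $(E\oplus E)|_R$, whose complement has codimension at least two. The Picard group of $R$ is finite. Therefore some ample divisor of $T$ corresponds to a divisor $D=\sum a_i\Delta_i$, and the part of $T$ over $Y\times\CC^m$ is $T'\times\CC^m$, where
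\[
T'=\operatorname{Proj}\bigoplus_{k\ge0}H^0(Y^+,kD).
\]

We claim that all $a_i>0$. Near $y$, the space $T'$ is the Proj of the symbolic algebra of $D$. It is smooth and semismall, so it is the resolution with fiber $\PP^1$. That resolution is $Y^+$, whose fiber over $y$ is $\overline M_{0,4}$. So $D$ is positive on this curve. Putting $a_1=0$ and $a_{d-i}=a_i$, we get
\[
a_{d_1+d_2}+a_{d_1+d_3}+a_{d_1+d_4}>a_{d_1}+a_{d_2}+a_{d_3}+a_{d_4}.
\]
Fix $2\le j\le d-2$, and sum over the partitions $(1,i,j-i,d-1-j)$ with $0<i<j$. The result is $(j+1)a_j>(j-1)a_{j+1}$. As $a_{d-1}=0$, the claim follows by descending induction.

Scaling the cone $Y$ grades the ring $\bigoplus H^0(kD)$. The weights are nonnegative, since its sections extend to regular functions on $(E\oplus E)|_R$. The weight zero part is thus a quotient ring, and it defines a closed subscheme of $T'$ lying over $0$. Because all $a_i>0$, every regular function on $R$ is a weight zero section of some $kD$. Hence this subscheme contains $\operatorname{Spec}\CC[R]=R$ as an open subset. Semismallness now gives
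\[
2\big((d-1)^2-4\big)\le d^2-1,
\]
that is, $d\le5$. If $T$ is small, the inequality is strict and $d\le4$.
\end{proof}

\section{Cohomology calculation}

Write $P=\sum q^{i/2}\dim H^i$ for the rational Poincar\'e series of a variety or a quotient stack, and $IP$ for its analogue in intersection cohomology. Put $[n]=(1-q^n)/(1-q)$. In every degree, Theorem \ref{main} gives
\[
P(\tS)=P(\bM)+\sum_FP(F)\big([\dim T_F^-]-[\dim T_F^+]\big),
\]
where $F$ runs over the $\CC^*$-fixed components of $K$.

Let $\Sigma\subset\bS$ be the locus $\mu_0=\mu_1=0$. It is the inverse image of a closed point of $\cU$, so it is smooth and projective. The decomposition theorem for semismall maps \cite{dCM} gives
\[
IP(\bS)=P(\tS)\quad(d=4),\qquad IP(\bS)=P(\tS)-q^{12}P(\Sigma)\quad(d=5).
\]
For quintics in $\PP^r$, the variety $\Sigma$ parameterizes flags $\PP^1\subset\PP^5\subset\PP^r$. In particular, the resolution is small when $r\le4$.

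From now on, $d=4$ and $X=\PP^r$ with $r\ge2$. It is shortest to cross the three walls on $\tZ$ itself. The semistable locus at a wall $s$ is the union of the locus for $s\pm\epsilon$ and the Kirwan--Ness strata, and both stratifications are equivariantly perfect \cite{K1}. A stratum of codimension $c$ contributes $q^c$ times the series of the semistable part of its $\lambda$-fixed locus, taken modulo the centralizer of $\lambda$. Let $A_s^\pm$ be the sum of these contributions on the side $s\pm\epsilon$. Then
\begin{equation}\label{sum}
IP(\bS)=P(\bM)+\sum_{s=1,\,2/3,\,0}(A_s^+-A_s^-).
\end{equation}
We write $\mu_i=Q\wedge g_i$ and use the notation
\[
b=\frac1{1-q},\qquad\gamma=\frac{[r+1][r]}{[2]},\qquad\sigma(h)=\frac{h(q)^2+h(q^2)}2 .
\]
The fixed loci we need are the following.

(a) The ordered pairs of lines with a chosen common point have series $\gamma\pi$, where $\pi=[2][r]$. Over a chart of the Grassmannian, this space is a quotient of $\CC^2\times\CC^{r-1}$ by $\CC^*$ with weights $1,-1$. The opposite quotient has series $\gamma\theta$, where $\theta=\pi+[r-1]-[2]=[3][r-1]$.

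(b) Let $\lambda=(1,0,0)$ and $Q=xl$, with $l$ and $g_i$ forms in $y,z$. The degree zero part of the algebra is the cubic curve with binary forms $lg_i$. For $s\gg0$, Proposition \ref{kont} identifies the quotient with the normalized boundary divisor of $\overline{\mathcal M}_{0,0}(\PP^r,3)$. This is $\overline{\mathcal M}_{0,1}(\PP^r,1)\times_{\PP^r}\overline{\mathcal M}_{0,1}(\PP^r,2)$, whose Betti numbers are given by \cite{GP}.

For $l=y$, the weights of $E^\lambda$ are $y,z,2y-z$. So the first wall of this locus is $s=1$, where a weighted $\PP^2$ is replaced by $\PP^{r-2}$ over the pairs of lines. The series for $s=1\pm\epsilon$ are $b\gamma\alpha_\pm$, where
\[
\alpha_+=[r]\big([2][r+2]+q^2[r-1]\big),\qquad\alpha_-=\alpha_++\pi([r-1]-[3]).
\]

(c) Let $\lambda=(0,0,1)$ and $g_i=zl_i$, with $Q$ and $l_i$ forms in $x,y$. The cubic now has binary forms $Ql_i$. For $s\gg0$ we get the normalized locus of chains of three lines, with series $b\gamma\sigma(\pi)$.

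The weights of $E^\lambda$ are $x,y$ at $Q=xy$, and $x,2x-y$ at $Q=x^2$. So the walls of this locus are $1$ and $0$. At $s=1$ the slice is the symmetric square of the one in (a). Since $\pi+q^2b=\theta+q^{r-1}b$, the stratification turns $\sigma(\pi)$ into $\sigma(\theta)$. At $s=0$ a point is replaced by $\PP^{r-1}$ over the opposite quotient of (a). So the series for $s=\pm\epsilon$ are $b\gamma\eta_\pm$, where
\[
\eta_+=\sigma(\theta),\qquad\eta_-=\sigma(\theta)+\theta([r]-1).
\]

(d) Let $\lambda=(0,1,1)$, $Q=x^2$ and $s=0$. The degree zero part is a plane conic. The degree one part is a sheaf on that plane, namely the cokernel of a $2\times2$ matrix of linear forms with nonzero determinant. In the chart, such a sheaf is given by the plane and two traceless matrices, which are the $g_i$. So this locus is a bundle over $Gr(3,r+1)$ whose fiber is the stack of such matrices of linear forms. Removing the matrices with a zero row or column, stratum by stratum, gives the series of the fiber:
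\[
\frac{(1-q^{12})b^2}{(1-q^2)^2}-2q^5[3]b^2-q^7[3]b^3=[3]\kappa,\qquad\kappa=b\,\frac{1+q^2+q^3+q^4-q^5}{1-q^2}.
\]
The series of the locus is $\gamma[r-1]\kappa$.

On each wall, the loci of Proposition \ref{walls} specialize to the orbits with the largest stabilizer. So the strata and their codimensions can be read from the slice there. A stratum is determined by the point closest to $\pm(x+y+z)$ in the cone of weights. We omit trivial summands of the slices.

At $s=1$ the slice has the weights $x,y,-x-y$ once, $2x,2y$ twice, and $-x,-y$ with multiplicity $r-1$. On each side there are two strata. They come from (b) and from the unordered pairs of lines through a point. Thus
\[
A_1^+=q^3b\gamma\alpha_++q^6[r+1]\sigma(b[r]),\qquad A_1^-=q^rb\gamma\alpha_-+q^{2r-1}[r+1]\sigma(b[r]).
\]

At $s=2/3$ the stabilizer is $\CC^*\times PGL(2)$. The slice is $(\Sym^4\CC^2)^2\oplus(\Sym^2\CC^2)^{r-1}$, with $\CC^*$-weights $1$ and $-1$. The strata correspond to $(1,1,1)$, $(1,3,2)$ and $(0,2,1)$, up to sign, on the $+$ side. Only the first and last occur on the $-$ side. Thus
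\[
A_{2/3}^+=b\gamma\Big(\frac{q^{10}}{1-q^2}+q^7[2]+q^5\pi\Big),\qquad A_{2/3}^-=b\gamma\Big(\frac{q^{3r-3}}{1-q^2}+q^{2r-1}\theta\Big).
\]

At $s=0$ the stabilizer is $GL(U)$ with $U=\la y,z\ra$. The slice is $\Sym^2U\oplus\mathfrak{sl}(U)^2\oplus(U^*)^r$, and the strata come from (d) and (c). Thus
\[
A_0^+=\gamma\big(q^3[r-1]\kappa+q^3b\eta_+\big),\qquad A_0^-=\gamma\big(q^{2r}[r-1]\kappa+q^{r+1}b\eta_-\big).
\]

We substitute these into \eqref{sum}, together with $P(\bM)$ from the recursion of Getzler and Pandharipande \cite{GP}.

\begin{theo}
For rational quartics in $\PP^r$, $r\ge2$, the polynomial $IP(\bS)=P(\tS)$ equals
\[
\frac{[r+1][r][r-1]}{[2]}\Big(f_0+[r-2]f_1+\frac{[r-2][r-3]}{[3][4]}\,q^3f_2\Big),
\]
where
\begin{align*}
f_0={}&1+2q+4q^2+5q^3+5q^4+5q^5+5q^6+4q^7+2q^8+q^9,\\
f_1={}&-q+3q^3+8q^4+11q^5+11q^6+9q^7+6q^8+3q^9+q^{10}+q^{11},\\
f_2={}&1-q-q^2-q^3+6q^4+16q^5+25q^6+30q^7+26q^8\\
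&+21q^9+12q^{10}+7q^{11}+3q^{12}+q^{13}+q^{14}.
\end{align*}
\end{theo}

For $r=3$ this gives the numbers in the introduction. For $r=2$, the variety $\tS$ is a resolution as requested in \cite{Ch}, and $P(\tS)=[3]f_0$. This exceeds the virtual Poincar\'e polynomial of $\bS$ found there by $q[3][5]$. The difference is as expected, since $\tS$ has a $\PP^1$ over each quartic consisting of four concurrent lines with a chosen vertex.

\end{document}
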